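\documentclass[english]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Supersonic bubble walls and velocity bounds from bottom-up holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady bubble walls in the probe soft-wall model of the chiral phase transition. Chen, Li and Huang found subsonic walls in this model and suggested that holographic dissipation always keeps bottom-up walls below the sound speed $c_s=1/\sqrt3$. We show that it does not. For every $0<v<1$ we prove that their action, with their forms of the dilaton and the potential and with suitably tuned parameters, has a wall of velocity exactly $v$ joining two linearly stable phases. The profile and the velocity are given in closed form with controlled errors. For general dilatons and potentials we also bound the Lorentz factor $\gamma$ of any non-negative wall from both sides, using equilibrium data only. If the symmetric phase stays metastable down to zero temperature and $V'(\chi)\ge-4\chi$, both bounds scale as $T^{-2}$, so strongly supercooled walls of this kind must be ultrarelativistic. No thin-wall approximation or truncated derivative expansion is used.
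\end{abstract}
\maketitle

\section{introduction}

The detection of gravitational waves (GWs) \cite{LIGO} has made the stochastic background from a cosmological first-order phase transition (FOPT) an observational target. Such a transition proceeds by the nucleation and growth of bubbles. Its signal depends on the strength $\alpha$, the inverse duration $\beta/H$ and the terminal wall velocity $v$ \cite{EKNS,Caprini}. The first two are computed from static configurations. The velocity is a non-equilibrium quantity, and it decides whether the bubble grows as a deflagration, a hybrid or a detonation.

Holography gives access to $v$ at strong coupling. Simulations of bottom-up models with backreaction have found deflagrations \cite{Bea1,Bea2,Janik}, and the construction of models with much faster walls was posed as a problem in Ref.~\cite{Bea1}. Chen, Li and Huang \cite{CLH} evolved bubbles in a probe soft-wall model and again found $v<c_s$, which suppresses their GW spectra. They suggested that holographic dissipation restricts bottom-up models to this regime, and left the existence of detonations open. A recent study of a probe superfluid also finds slow walls and attributes this to strong dissipation \cite{JAL}.

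Fast walls are known in other settings. For probe branes in top-down models, Ref.~\cite{BCCC} obtained velocities approaching that of light, using a rectangular approximation to the brane profile; see also Refs.~\cite{HJJ,BCPT}. The friction there is governed by a boosted temperature, and the same scale appears below. Steady walls with subsonic or supersonic inflow are discussed in a large-$D$ effective theory in Ref.~\cite{JPW}. The friction coefficient of a scalar--fluid effective theory has been matched to holography at the linear level in Ref.~\cite{CHHST}. To our knowledge, neither a supersonic wall nor a bound on the velocity has been established for the full nonlinear equation of the model of Ref.~\cite{CLH}. We obtain both.

The paper is organized as follows. The model and the wall equation are given in Sec.~\ref{sec:2}. The lower and upper bounds on the velocity are derived in Sec.~\ref{sec:3}. Walls of arbitrary velocity are constructed in Sec.~\ref{sec:4}. The consequences for GWs are described in Sec.~\ref{sec:5}, and Sec.~\ref{sec:6} summarizes the results and their limitations.

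\section{5d setup}\label{sec:2}

We use the scalar sector of the soft-wall model \cite{KKSS,Chelabi} on a fixed black brane,
\begin{equation}
S=-\int d^5x\sqrt{-g}\,e^{-\Phi}\Big[\tfrac12(\partial\chi)^2+V(\chi)\Big],\qquad
ds^2=\frac{1}{z^2}\Big[-f\,dt^2+\frac{dz^2}{f}+d\vec x^{\,2}\Big],
\end{equation}
with $f=1-z^4/z_h^4$ and $T=1/(\pi z_h)$. The functions $V$ and $\Phi$ are smooth, with $V=-\frac32\chi^2+O(\chi^3)$ and $\Phi'=O(z)$. We work in the chiral limit, $\chi=O(z^3)$. The QCD Model I of Ref.~\cite{CLH} is
\begin{equation}
V=-\tfrac32\chi^2+\upsilon_3\chi^3+\upsilon_4\chi^4,\qquad
\Phi=-\mu_1z^2+(\mu_1+\mu_0)z^2\tanh(\mu_2z^2).\label{model}
\end{equation}
With $w=e^{-\Phi}/z^3$, the free energy density of a homogeneous profile is
\begin{equation}
F[\psi]=\int_0^{z_h}dz\,w\Big[\tfrac12f\psi'^2+\frac{V(\psi)}{z^2}\Big].
\end{equation}
A phase is a regular critical point of $F$. We call it stable if the lowest eigenvalue of the second variation is positive; this includes metastable phases. The symmetric phase is $\chi=0$, and the broken phase is denoted by $\chi_t(z)$.

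A planar wall of velocity $0<v<1$ depends on $z$ and $y=\gamma(x-vt)$, with $\gamma=(1-v^2)^{-1/2}$. It obeys
\begin{equation}
\partial_z(wf\partial_z\chi)+w\frac{f_*}{f}\partial_y^2\chi=\frac{wV'(\chi)}{z^2},\qquad
f_*=1-\frac{z^4}{z_*^4},\qquad z_*=\frac{z_h}{\sqrt\gamma}.\label{wall}
\end{equation}
This equation is elliptic for $z<z_*$ and hyperbolic for $z>z_*$. The surface $z_*$ corresponds to the boosted temperature $\sqrt\gamma\,T$ of Ref.~\cite{BCCC}.

To impose regularity at the horizon we write $\nu=\gamma v$ and use the coordinate $\bar y=y+\nu\int_0^z(s/f)\,dz$. Here $s(z)$ is any smooth function equal to $1$ near $z_h$, and $s\equiv1$ gives ingoing Eddington--Finkelstein coordinates. Since $f_*=\gamma^2f-\nu^2$, Eq.~(\ref{wall}) becomes
\begin{equation}
\partial_z(wf\partial_z\chi)+\nu\big[2ws\,\partial_z+(ws)'\big]\partial_{\bar y}\chi+wc\,\partial_{\bar y}^2\chi=\frac{wV'(\chi)}{z^2},\qquad
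c=\gamma^2-\nu^2\frac{1-s^2}{f}.\label{reg}
\end{equation}
A \emph{steady wall} is a solution of Eq.~(\ref{reg}), of class $C^2$ up to the horizon, that tends to $\chi_t$ as $\bar y\to-\infty$ and to $0$ as $\bar y\to+\infty$. We require that $\chi/z^3$ and its first two derivatives under $z\partial_z$ and $\partial_{\bar y}$ be bounded and converge uniformly in $z$.

We will use one elementary inequality several times. Expanding $\int w(f\psi'-h\psi)^2/f\ge0$ and integrating by parts gives
\begin{equation}
\int wf\psi'^2\,dz\ge\int wR_h\psi^2\,dz,\qquad R_h=-h'+\Big(\frac3z+\Phi'\Big)h-\frac{h^2}{f},\label{hardy}
\end{equation}
for any $h(z)$ such that $wh\psi^2$ vanishes at both ends. For $h=qf/z$ with constant $q$,
\begin{equation}
z^2R_h=qf\,(4-q+z\Phi')+4q(1-f).\label{hardyq}
\end{equation}

\section{steady walls and bubble velocity}\label{sec:3}

\subsection{Friction at the horizon}

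Multiply Eq.~(\ref{reg}) by $\partial_{\bar y}\chi$ and integrate over $z$ and $\bar y$. The term proportional to $\nu$ is $\nu\partial_z[ws(\partial_{\bar y}\chi)^2]$, and the other terms give the difference of free energies. Hence
\begin{equation}
\Delta P\equiv-F[\chi_t]=\gamma v\,w(z_h)\int d\bar y\,\big[\partial_{\bar y}\chi(z_h,\bar y)\big]^2.\label{friction}
\end{equation}
This is the horizon energy flux used as a measure of dissipation in Ref.~\cite{ACL}. It shows that the advancing phase always has the lower free energy. It also suggests where to look for fast walls: the friction carries the factor $e^{-\Phi(z_h)}$, which a soft wall makes small at low temperature.

\subsection{Lower bound}

Define the depth
\begin{equation}
\ell(T)=\inf\big\{\,l\le z_h:\ F[\psi]<0\text{ for some Lipschitz }\psi\ge0\text{ with compact support in }(0,l)\big\},
\end{equation}
with $\ell=z_h$ if the set is empty. It measures how much of the bulk is needed to support a favorable condensate.

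\emph{Suppose that $\chi_t$ minimizes $F$ among non-negative profiles. Then every steady wall with $\chi\ge0$ satisfies}
\begin{equation}
\gamma\ge\frac{1}{[\pi T\ell(T)]^2}.\label{lower}
\end{equation}

The claim is $z_*\le\ell$. We prove it with the sliding method \cite{BN}, applied only in the elliptic region. Suppose that $\ell<z_*$, and take $\psi\ge0$ with $F[\psi]<0$ and support in $[z_a,z_b]\subset(0,z_*)$. We have
\[
F[\min(\psi,\chi_t)]=F[\psi]+F[\chi_t]-F[\max(\psi,\chi_t)]\le F[\psi],
\]
so we may assume $\psi\le\chi_t$. Also $\chi_t\not\equiv0$, so $\chi_t>0$ on $(0,z_h)$ by uniqueness for the static equation.

On the rectangle $\mathcal D=(z_a,z_b)\times(-L,L)$, minimize
\[
\int_{\mathcal D}dz\,dy\;w\Big[\frac f2(\partial_z\varphi)^2+\frac{f_*}{2f}(\partial_y\varphi)^2+\frac{V(\varphi)}{z^2}\Big]
\]
over functions with $0\le\varphi\le\chi_t$ that vanish on $\partial\mathcal D$. The trial function $\psi(z)$, cut off near $y=\pm L$, gives $2LF[\psi]+O(1)$. The minimizer $\varphi$ is therefore nonzero for large $L$. The equation is uniformly elliptic on $\mathcal D$, and $0$ and $\chi_t$ are solutions, so $\varphi$ solves Eq.~(\ref{wall}) (Ref.~\cite{Struwe}, Theorem I.2.4). The strong maximum principle gives $\varphi<\chi_t$ on $\overline{\mathcal D}$. It also gives $\chi>0$ throughout $0<z<z_*$.

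Now translate $\varphi$ in $y$. Far behind the wall it lies strictly below $\chi$, because $\chi\to\chi_t$. Far ahead it does not, because $\chi\to0$. At the first position of contact, $\chi-\varphi\ge0$ has a zero. This zero is interior, since $\varphi=0<\chi$ on the boundary of the rectangle. The strong maximum principle then forces $\chi\equiv\varphi$ on the rectangle, which contradicts the boundary values. This proves Eq.~(\ref{lower}).

\subsection{Upper bound}

Choose $\mu_\pm\ge0$ such that $-2\mu_-z\le\Phi'\le2\mu_+z$ on $(0,z_h]$.

\emph{Suppose that the symmetric phase is stable and that $V'(\chi)\ge-4\chi$ for $\chi\ge0$. Then every steady wall with $\chi\ge0$ that approaches the symmetric phase exponentially, at any rate, satisfies}
\begin{equation}
\gamma v^2\le\frac{\Lambda^2}{(\pi T)^2},\qquad \Lambda=\sqrt{\mu_-}+\sqrt{\mu_-+\mu_+}.\label{upper}
\end{equation}

This is an analogue of the linear bound on the speed of a reaction--diffusion front \cite{HR}. No comparison principle is available beyond $z_*$, so we use a Laplace transform, as in Ref.~\cite{CC}. For $j=3,4$ define
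\begin{equation}
Q^{(j)}_k[\psi]=\int_0^{z_h}dz\,w\Big[f\psi'^2-\Big(\frac{j}{z^2}+k^2\frac{f_*}{f}\Big)\psi^2\Big]
\end{equation}
on profiles that are $O(z^3)$ at the boundary and vanish like a positive power of $f$ at the horizon. Assume that Eq.~(\ref{upper}) fails. We first show that $Q^{(4)}_{k_0}$ is positive for some $k_0>0$, and then build from the wall a profile on which it is not.

Take $h=2f/z-bz$ in Eq.~(\ref{hardy}), with $b>2\mu_-$. This gives $Q^{(4)}_k[\psi]\ge\int wW\psi^2dz$, where
\[
W=\frac{4z^2}{z_h^4}+2b+\Phi'\Big(\frac{2f}{z}-bz\Big)-\frac{b^2z^2+k^2f_*}{f}.
\]
Put $B=2b-4\mu_-$ and $\xi=z^2/z_h^2$, and choose $k^2=k_0^2\equiv B(\gamma^2+1)/(2\gamma^2)$. Then
\begin{align}
fW&\ge B(1-\xi^2)-k_0^2(1-\gamma^2\xi^2)-b(b+2\mu_+)z_h^2\xi\nonumber\\
&=\tfrac12B(\gamma^2-1)(\gamma^{-2}+\xi^2)-b(b+2\mu_+)z_h^2\xi
\ \ge\ \xi\big[B\gamma v^2-b(b+2\mu_+)z_h^2\big].
\end{align}
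The infimum of $b(b+2\mu_+)/B$ over $b>2\mu_-$ is $\Lambda^2$. So we can choose $b$ with $W>0$, and $Q^{(4)}_{k_0}$ is positive. Now $Q^{(3)}_k$ is linear in $k^2$. It is positive at $k_0$, and it is positive at $k=0$ by stability. It is therefore positive for all $0\le k\le k_0$.

Next let $\tau>0$ be a decay rate of the wall, and define
\[
X_k(z)=\int dy\,e^{ky}\chi,\qquad N_k(z)=\int dy\,e^{ky}\big[V'(\chi)+3\chi\big].
\]
For $0<k<\tau$ these integrals converge and satisfy
\begin{equation}
-(wfX_k')'-\Big(\frac3{z^2}+k^2\frac{f_*}{f}\Big)wX_k=-\frac{wN_k}{z^2}.\label{laplace}
\end{equation}
The transforms with respect to $\bar y$, denoted $\bar X_k$ and $\bar N_k$, are regular at the horizon. They are related to the others by $X_k=\bar X_k\exp[-k\nu\int_0^z(s/f)\,dz]$, so $X_k$ is an admissible profile.

We now extend Eq.~(\ref{laplace}) up to $k_0$. Positivity of $Q_k^{(3)}$ excludes a homogeneous solution that is regular at both ends for $0<k\le k_0$. The Green's function of the equation for $\bar X_k$ is therefore analytic in $k$ near this interval. Suppose that $\bar X_k$ converges and is $O(z^3)$ for $0<k<k'$. Since $|V'+3\chi|\le C\chi^2\le Cz^3\min(1,e^{-\tau\bar y})\chi$, the source $\bar N_k$ is analytic and $O(z^6)$ for $0<{\rm Re}\,k<k'+\tau$. The Green's function then continues $\bar X_k(z)$ analytically along $k<k'+\tau$, $k\le k_0$, and the continuation is $O(z^3)$. By Landau's theorem, the Laplace transform of a non-negative function is singular at its abscissa of convergence (Ref.~\cite{Widder}, Ch.~II, Sec.~5). So the integral itself converges on this larger interval. After finitely many steps we reach $k_0$.

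Finally, multiply Eq.~(\ref{laplace}) at $k_0$ by $X_{k_0}\ge0$ and integrate. The assumption on $V$ gives $-N_{k_0}\le X_{k_0}$, and hence $Q^{(4)}_{k_0}[X_{k_0}]\le0$. This contradiction proves Eq.~(\ref{upper}).

Both QCD potentials of Ref.~\cite{CLH} satisfy the assumption. For them $V'/\chi$ equals $-3-9\chi+32\chi^2\ge-3-\frac{81}{128}$ and $-3-48\chi^2+600\chi^4\ge-3.96$, respectively. At their parameters the bound is far from sharp: it gives $\gamma v^2\le11$ at $T=160$ MeV, where they find $v\simeq0.31$. Its use lies in its dependence on $T$.

\subsection{Strong supercooling}

Let $\ell_0$ be the depth $\ell$ computed with $f=1$ on the half line. It is finite whenever some compactly supported condensate is favored at $T=0$. Since $f\le1$, we have $\ell(T)\le\ell_0$ for $z_h>\ell_0$. Also $\gamma v^2=\gamma-\gamma^{-1}$. Under the assumptions of both bounds we obtain
\begin{equation}
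\frac{1}{(\pi\ell_0T)^2}\le\gamma\le1+\frac{\Lambda^2}{(\pi T)^2}.\label{two}
\end{equation}
For a soft wall $\Phi'/z$ is bounded, so $\Lambda$ can be taken independent of $T$. Both sides then scale as $T^{-2}$. In particular, no subsonic non-negative wall exists for $T<(2/3)^{1/4}/(\pi\ell_0)$.

The assumptions on the model can hold all the way down to $T=0$. An example is
\[
\Phi=\mu_0z^2-\frac14\ln\Big(1+\frac{z^2}{z_0^2}\Big),\qquad
V=-2\chi^2+\frac{\chi^2}{2(1+\chi^2/\chi_0^2)}+\upsilon_4\chi^4 ,
\]
with $\mu_0,\upsilon_4>0$. Here $V''(0)=-3$ and $V'/\chi\ge-4$. Since $z\Phi'\ge-\frac12$, Eq.~(\ref{hardyq}) with $q=\frac74$ gives $z^2R_h\ge\frac{49}{16}>3$. The symmetric phase is thus stable at every temperature.

In the range $z_0\ll z\ll\mu_0^{-1/2}$ we have $w\propto z^{-5/2}$, whose sharp Hardy constant is $\frac{49}{16}<4$. For small $\mu_0z_0^2$ there is therefore a compactly supported $\psi\ge0$ with $\int w(\psi'^2-4\psi^2/z^2)\,dz<0$. Since $V\le-2\chi^2+\frac12\chi_0^2+\upsilon_4\chi^4$, a small multiple of $\psi$ has negative free energy once $\chi_0$ is small enough. Hence $\ell_0<\infty$.

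\section{supersonic walls}\label{sec:4}

The bounds do not say that a wall exists. We now prove existence in the model (\ref{model}) itself.

\emph{Fix $\mu_0,\mu_2,\upsilon_4>0$ and any $0<v<1$. For every sufficiently low $T$ there are $\mu_1>0$ and $\upsilon_3<0$ such that the model (\ref{model}) has a stable symmetric phase, a stable broken phase of lower free energy, and a steady wall between them of velocity exactly $v$.}

To describe this wall, let $\psi_0>0$ be the lowest mode of the symmetric phase,
\begin{equation}
-(wf\psi_0')'-\frac{3w}{z^2}\psi_0=m^2w\psi_0,\qquad\int_0^{z_h}w\psi_0^2\,dz=1.\label{mode}
\end{equation}
Define
\[
\rho=w\psi_0^2,\qquad\eta=\rho(z_h),\qquad I_n=\int_0^{z_h}\frac{w\psi_0^n}{z^2}\,dz,
\]
and let $\phi_-<\phi_+$ be the roots of $m^2+3\upsilon_3I_3\phi+4\upsilon_4I_4\phi^2=0$. We will find
\begin{equation}
\chi=\phi_+\psi_0(z)\Big[\frac1{1+e^{\kappa\bar y}}+O(\eta^{1/2})\Big],\qquad
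\gamma v=\frac{\sqrt{2\upsilon_4I_4}\,(\phi_+-2\phi_-)}{\eta}\,\big[1+O(T^4)\big],\label{result}
\end{equation}
with $\kappa$ given in Eq.~(\ref{tune}). Up to powers of $z_h$, $\eta$ equals $e^{-\mu_0z_h^2}$.

The idea is to tune the mass of the mode down to its exponentially small damping rate $\eta$. The mode then obeys a damped wave equation, whose fronts can have any speed below that of light \cite{GJ}. Horizon formulas for the damping of a nearly critical mode are known from holographic superfluids \cite{DK}. The difficulty is to control the rest of the bulk field, including the hyperbolic region, uniformly as $\eta\to0$.

In this section we use units with $\mu_0=1$ and take $z_h$ large. We write $A\lesssim B$ for $A\le Cz_h^CB$, where $C$ does not depend on $z_h$, $\mu_1$ or the wave number. Any positive power of $\eta$ beats such factors. We also write $\av{g}=\int\rho g\,dz$, and $\|g\|$ for the norm in $L^2((0,z_h),dz)$.

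\subsection{The light mode}

At $\mu_1=0$ we have $\Phi'\ge0$, and Eq.~(\ref{hardyq}) with $q=2$ gives $m^2\ge z_h^{-2}$. For large $\mu_1$ the weight $w$ concentrates at the maxima of $z^2[1-\tanh(\mu_2z^2)]$. A compactly supported trial function equal to $1$ near these maxima then gives $m^2<0$, at some $\bar\mu_1$ independent of $z_h$. By continuity there is a subinterval of $[0,\bar\mu_1]$ on which $0\le m^2\le z_h^{-3}$, with these two values at its endpoints. We work on this subinterval.

Integrating Eq.~(\ref{mode}) from the horizon shows that $\psi_0$ is increasing. Its logarithmic derivative $q=z\psi_0'/\psi_0$ obeys
\[
fzq'=qf(4-q+z\Phi')+4q(1-f)-3-m^2z^2,\qquad q(z_h)=\tfrac14(3+m^2z_h^2)<1 .
\]
Fix $z_1\ge2$, independent of $z_h$ and $\mu_1$, such that $\Phi'\ge z$ for $z\ge z_1$. In this range the right side is positive at $q=2$. So if $q\ge2$ at one point, it stays so up to the horizon, which is impossible. Thus $0<q<2$ on $[z_1,z_h]$. On any fixed interval $(0,z']$, the Frobenius expansion, monotonicity and the normalization bound $\psi_0/z^3$ above and below by constants. It follows that
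\begin{equation}
\rho\asymp z^3\ \text{ on }(0,z_1+1],\qquad -Cz_h\le\rho'/\rho\le-1\ \text{ on }[z_1,z_h].\label{rho}
\end{equation}
Moreover $\rho$ equals $e^{-z^2}$ up to powers of $z$ for $z\ge z_1$, and $I_3,I_4\asymp1$. The functions $e_3=\psi_0/(z^2I_3)$ and $e_4=\psi_0^2/(z^2I_4)$ satisfy $\av{e_n}=1$ and $\sup e_n\lesssim1$.

Choose $s$ to rise from $0$ to $1$ between $z_h-2/z_h$ and $z_h-1/z_h$, with $|s'|\lesssim1$. Then $\rho\le C\eta$ on the support of $s$. Also $|c|\lesssim1$ and $N\equiv\av c=1+O(z_h^{-4})$. Fix any $0<a<\frac12$, and set
\begin{equation}
\kappa=\frac{\nu\eta}{(1-2a)N},\qquad\epsilon=N\kappa^2\asymp\eta^2 .\label{tune}
\end{equation}
The continuous function $m^2-2a\epsilon$ has opposite signs at the two ends of our subinterval. We fix $\mu_1$ by requiring $m^2=2a\epsilon$.

For a small number $\delta$, to be determined, define $A>0$ and $\upsilon_3<0$ by
\begin{equation}
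4\upsilon_4I_4A^2=2(1+\delta)\epsilon,\qquad3\upsilon_3I_3A=-2(1+a+\delta)\epsilon .\label{couplings}
\end{equation}
With $\chi=A\psi_0u$, Eq.~(\ref{reg}) is exactly equivalent to
\begin{equation}
(\mathcal B+P)u+\epsilon\,n_\delta(u)=0,\qquad
n_\delta(u)=2au-2(1+a+\delta)e_3u^2+2(1+\delta)e_4u^3,\label{ueq}
\end{equation}
where
\[
\mathcal Bu=-\frac1\rho\partial_z(\rho f\partial_zu),\qquad
P=-\nu\Big[2s\,\partial_z+\frac{(\rho s)'}{\rho}\Big]\partial_{\bar y}-c\,\partial_{\bar y}^2 .
\]

The operator $\mathcal B$ annihilates constants. If $\av g=0$, the solution of $\mathcal Br=g$ in $H^1(0,z_h)$ with $\av r=0$ is determined by
\[
\rho fr'=\int_z^{z_h}\rho g\,dz=-\int_0^z\rho g\,dz .
\]
For $z\ge z_1$ we use the first expression, the monotonicity of $\rho$, the bound $f\ge(z_h-z)/z_h$ and Hardy's inequality. For $z\le z_1$ we use the second. The result is
\begin{equation}
\|r\|_{H^1}\lesssim\|g\|.\label{gap}
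\end{equation}
In particular, the nonzero eigenvalues of $\mathcal B$ are $\gtrsim1$.

\subsection{Linear response}

Let $P_k$ be $P$ with $\partial_{\bar y}\to ik$, and put
\[
D(k)=\av{P_k1}=Nk^2-i\nu\eta k .
\]
We claim that for real $k\ne0$ and $g\in L^2$, the equation $(\mathcal B+P_k)u=g$ has a unique solution in $H^1(0,z_h)$, and that
\begin{equation}
u=\frac{\av g}{D(k)}+E_kg,\qquad
\sup_z|E_kg|\lesssim\|g\|+\frac{|\av g|+\min(1,|k|)\,\|g\|}{\eta}.\label{lin}
\end{equation}
Both endpoints are regular singular points. The condition $u\in H^1$ removes one homogeneous solution at each, namely $z^{-2}$ and $(z_h-z)^{ik\nu z_h/2}$. Uniqueness therefore implies existence, and it suffices to prove the estimate. We split at $k_1=z_h^{-C_1}$, where $C_1$ is a large constant.

\emph{Long wavelengths, $|k|\le k_1$.} Write $u=\phi+r$ with $\phi=\av u$. We have $\|P_ku\|\lesssim|k|\,\|u\|_{H^1}$. For $C_1$ large, Eq.~(\ref{gap}) then gives $\|r\|_{H^1}\lesssim\|g\|+|k\phi|$. The average of the equation is $D\phi+\av{P_kr}=\av g$. The part of $P_k$ that is linear in $k$ is supported where $\rho\le C\eta$, so
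\[
|\av{P_kr}|\lesssim(\eta|k|+k^2)\|r\|_{H^1}\lesssim|D|\,\|r\|_{H^1}.
\]
Hence $|\phi-\av g/D|+\|r\|_{H^1}\lesssim\|g\|+|k\phi|$. On the right we use $|k\phi|\le k_1|\phi-\av g/D|+|\av g|/(\nu\eta)$ and absorb the first term. This is Eq.~(\ref{lin}).

\emph{Short wavelengths, $|k|\ge k_1$.} Now $|k|\gtrsim1$, so it suffices to show that $M\equiv\sup|u|\lesssim\|g\|/\eta$. Multiply $u$ and $g$ by the phase $\exp[ik\nu\int_0^z(s/f)\,dz]$, which takes us back to the coordinate $y$. With $p=fu'$, the equation reads
\begin{equation}
-(\rho p)'+k^2\rho\frac{f_*}{f}u=\rho g,\qquad p-ik\nu u\to0\quad(z\to z_h).\label{ode}
\end{equation}
We combine three identities.

First, multiply by $\bar u$, integrate and take the imaginary part. This gives the flux balance
\begin{equation}
|k|\nu\eta\,|u(z_h)|^2\le\int\rho|u||g|\,dz\lesssim M\|g\|.\label{flux}
\end{equation}

Second, multiply by $\zeta^2\bar u$, where the cutoff $\zeta$ falls from $1$ to $0$ on $[z_*/2,z_*/2+1]$. On the support of $\zeta$ we have $f_*/f\ge\frac12$. The real part and the Cauchy--Schwarz inequality give $k^2\int\rho\zeta^2|u|^2dz\lesssim\|g\|^2+\rho_*M^2$, where $\rho_*=\rho(z_*/2)$ is smaller than any inverse power of $z_h$. So there is a point $z_2\in[z_1,z_1+1]$ with
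\begin{equation}
k^2|u(z_2)|^2\lesssim\|g\|^2+\rho_*M^2.\label{ell}
\end{equation}

Third, we cross the surface $z_*$ with a multiplier identity of Morawetz type \cite{Morawetz}. The function $\mathcal H=|p|^2-k^2f_*|u|^2$ obeys, for $z\ge z_1$,
\begin{equation}
\mathcal H'=-2\frac{\rho'}{\rho}|p|^2-k^2f_*'|u|^2-2\,{\rm Re}(\bar pg)\ \ge\ |p|^2+k^2|f_*'|\,|u|^2-|g|^2 .\label{mor}
\end{equation}
Here we used Eq.~(\ref{rho}) and $f_*'<0$. In this range $|f_*'|\gtrsim1$. At the endpoints, $\mathcal H(z_h)=2k^2\nu^2|u(z_h)|^2$ and $-\mathcal H(z_2)\le k^2|u(z_2)|^2$. Integrating Eq.~(\ref{mor}) and using Eqs.~(\ref{flux}) and (\ref{ell}), we find
\[
\sup_{z\ge z_2}\mathcal H\lesssim\Sigma,\qquad\int_{z_2}^{z_h}\big(|p|^2+k^2|u|^2\big)dz\lesssim\Sigma,\qquad
\Sigma=\frac{|k|M\|g\|}{\eta}+\|g\|^2+\rho_*M^2 .
\]

These bounds control $u$ everywhere. Where $f_*\le-\nu^2/2$, the first gives $k^2|u|^2\lesssim\Sigma$. On the rest of $[z_2,z_h]$ we have $f>v^2/2$, and integration over that interval gives $|u|^2\lesssim\int(|u|^2+|u||p|)\,dz\lesssim\Sigma/|k|$. On $(0,z_2]$, Eq.~(\ref{ode}) implies $(\rho f|u|')'\ge-\rho|g|$, and hence $|u|\le|u(z_2)|+C\|g\|$. Altogether
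\[
M^2\lesssim\frac{M\|g\|}{\eta}+\|g\|^2+\rho_*M^2 .
\]
The last term is absorbed for large $z_h$. This gives $M\lesssim\|g\|/\eta$ and completes the proof of Eq.~(\ref{lin}).

\subsection{The nonlinear wall}

On $z$-independent functions the averaged nonlinearity is
\[
\bar n_\delta(u)=2u(u-1)(u-a)-2\delta u^2(1-u).
\]
It has a simple zero at $u=1$ for all small $\delta$. Split the homogeneous equation $\mathcal Bu_t+\epsilon n_\delta(u_t)=0$ into its average and the remainder. Equation (\ref{gap}) and the contraction principle give a solution with
\[
\|u_t-1\|_{H^1}+\|\partial_\delta u_t\|_{H^1}\lesssim\eta^2 .
\]
This is the broken phase, $\chi_t=A\psi_0u_t$. Its fluctuation operator differs from $\mathcal B$ by a potential of size $\lesssim\eta^2$, far below the gap. The lowest eigenvalue is therefore $\epsilon\,[2(1-a+\delta)+o(1)]>0$. The symmetric phase has $m^2=2a\epsilon>0$. Both phases are stable.

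Let $Y=\kappa\bar y$ and $\theta=(1+e^Y)^{-1}$. This is the classical front of the cubic bistable equation,
\[
\theta''+(1-2a)\theta'=\bar n_0(\theta).
\]
By Eq.~(\ref{tune}), $D$ acts as $-\epsilon[\partial_Y^2+(1-2a)\partial_Y]$. We take $U=u_t(z)\theta(Y)$ as an approximate solution. Its error is
\[
\mathcal R=(\mathcal B+P)U+\epsilon n_\delta(U)=PU+\epsilon\big[n_\delta(u_t\theta)-\theta\,n_\delta(u_t)\big],
\]
which decays exponentially as $Y\to\pm\infty$.

Fix a large integer $j$, and let $H^j$ be the Sobolev space in $Y$. Let $\|\cdot\|_j$ be the norm of $L^2((0,z_h);H^j)$, and put $\mathcal X=C([0,z_h];H^j)$, which is a Banach algebra. Each $\bar y$ derivative of $U$ gives a factor $\kappa\asymp\eta$. Using also the bound on $\av{P_kr}$ above with $r=u_t-1$, we obtain
\begin{equation}
\|\mathcal R\|_{j+1}\lesssim\eta,\qquad
\big\|\av{\mathcal R}+2\epsilon\delta\,\theta^2(1-\theta)\big\|_{H^j}\lesssim\eta^4 .\label{res}
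\end{equation}
The $\delta$ derivatives of these two quantities obey the same bounds. By Plancherel's theorem and Eq.~(\ref{lin}), the Fourier multiplier $E$ satisfies
\begin{equation}
\|Eg\|_{\mathcal X}\lesssim\|g\|_j+\frac1\eta\Big(\|\av g\|_{H^j}+\min\{\|g\|_j,\ \kappa\|g\|_{j+1}\}\Big).\label{E}
\end{equation}

We look for an exact solution $u=U+\phi(Y)+r(z,Y)$, with $\phi\in H^j$, $\int\phi\,\theta'dY=0$ and $r\in\mathcal X$. Equation (\ref{ueq}) holds if
\begin{equation}
D\phi=\av g,\qquad r=Eg,\qquad g=-\mathcal R-\epsilon\big[n_\delta(U+\phi+r)-n_\delta(U)\big].\label{system}
\end{equation}
After division by $\epsilon$, the first equation takes the form
\begin{equation}
\mathcal L\phi-2\delta\,\theta^2(1-\theta)=\mathcal N(\phi,\delta,r),\qquad
\mathcal L=-\partial_Y^2-(1-2a)\partial_Y+\bar n_0'(\theta).\label{border}
\end{equation}
Since $n_\delta$ is a polynomial, Eqs.~(\ref{res}) and (\ref{E}) give, for small arguments,
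\begin{equation}
\|\mathcal N\|_{H^j}\lesssim\eta^2+\|r\|_{\mathcal X}+\big(\|\phi\|_{H^j}+|\delta|\big)^2,\qquad
\|Eg\|_{\mathcal X}\lesssim\eta\big(1+\|\phi\|_{H^j}+\|r\|_{\mathcal X}\big).\label{est}
\end{equation}
The second estimate is the essential one. The response $E$ can be as large as $1/\eta$, but the nonlinearity is of order $\eta^2$.

The operator $\mathcal L$ does not depend on $z_h$. Since $\bar n_0'(0)$ and $\bar n_0'(1)$ are positive, it is Fredholm of index zero from $H^{j+2}$ to $H^j$. Its kernel is spanned by $\theta'$ and its cokernel by $e^{(1-2a)Y}\theta'$ (Ref.~\cite{Henry}, Sec.~5.4). The latter has one sign, so it is not orthogonal to $\theta^2(1-\theta)$. The left side of Eq.~(\ref{border}) is therefore a boundedly invertible map of the pair $(\phi,\delta)$.

Thus Eq.~(\ref{system}) is a fixed-point problem for $(\phi,\delta,r)$. Consider the ball
\[
\|\phi\|_{H^j}+|\delta|+\eta^{-1/4}\|r\|_{\mathcal X}\le\eta^{1/2}.
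\]
By Eq.~(\ref{est}), its image lies in a ball of radius $\lesssim\eta^{3/4}$. The same estimates, applied to differences, bound the Lipschitz constants. That of $Eg$ is $\lesssim\eta$. That of $\mathcal N$ is $\lesssim\eta^{1/2}$ in $(\phi,\delta)$ and $\lesssim1$ in $r$. In the weighted norm above, the full map therefore has Lipschitz constant $\lesssim\eta^{1/4}$. For large $z_h$ it is a contraction, and its fixed point solves Eq.~(\ref{ueq}) exactly.

At fixed $z_h$, integrating the equation from $z=0$ and from $z=z_h$ yields each $z$ derivative at the cost of finitely many $Y$ derivatives. For large $j$ the solution is thus a steady wall in the sense of Sec.~\ref{sec:2}. Equation (\ref{friction}) then gives $F[\chi_t]<0$. Finally, Eq.~(\ref{couplings}) gives
\[
\phi_+=A,\qquad\phi_-=\frac{aA}{1+\delta},\qquad\kappa^2=\frac{2\upsilon_4I_4A^2}{N(1+\delta)} .
\]
Inserting these in $\gamma v=(1-2a)N\kappa/\eta$ yields Eq.~(\ref{result}). This completes the proof.

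\section{stochastic gravitational waves}\label{sec:5}

We now indicate what fast walls mean for the GW signal. This section applies published hydrodynamic formulas and is not part of the proofs.

For the bag equation of state, a wall is a detonation when its velocity exceeds the Jouguet value \cite{EKNS}
\begin{equation}
v_J=\frac{1+\sqrt{3\alpha^2+2\alpha}}{\sqrt3\,(1+\alpha)} .
\end{equation}
The probe limit corresponds to $\alpha\to0$, where $v_J\to c_s$ and the window of hybrids closes. The walls of Sec.~\ref{sec:4} with $v>c_s$ therefore lie in the detonation regime. So does any wall obeying Eq.~(\ref{two}) at low temperature.

At fixed $\alpha$, $\beta/H$ and temperature, the acoustic fit \cite{Caprini} used in Ref.~\cite{CLH} has peak amplitude $h^2\Omega_{\rm sw}\propto v\kappa_v^2$ and peak frequency $f_{\rm sw}\propto1/v$. For $\alpha\ll1$ the efficiency is $\kappa_v\simeq6.9\,v^{6/5}\alpha/1.36$ for slow walls and $\kappa_v\simeq\alpha/0.73$ for $v\simeq1$ \cite{EKNS}. Going from $v=0.04$, the QCD value estimated in Ref.~\cite{CLH}, to $v\simeq1$ raises this peak by a factor of about $4\times10^3$ and lowers its frequency by a factor of $25$. The suppression by a slow wall thus depends on the parameters of the model and cannot be assumed on the grounds of strong coupling. A prediction for a particular model also needs its own $\alpha$ and $\beta/H$, which we have not computed.

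\section{conclusion and discussion}\label{sec:6}

We have shown that the probe soft-wall model of Ref.~\cite{CLH} admits steady walls of every velocity $0<v<1$ between linearly stable phases, with profile and velocity given by Eq.~(\ref{result}). Horizon dissipation therefore does not limit bottom-up walls to the speed of sound. For non-negative walls the actual restrictions are Eqs.~(\ref{lower}) and (\ref{upper}), which involve only equilibrium data. Under strong supercooling they keep the boosted temperature $\sqrt\gamma\,T$ between two fixed scales of the model. These results do not conflict with the subsonic velocities found in Ref.~\cite{CLH}. At the parameters used there $\Phi(z_h)$ is negative, so the dilaton does not suppress the friction (\ref{friction}).

The results have the following limitations. They concern planar steady walls on a fixed black brane, with an order parameter of dimension three. The walls of Sec.~\ref{sec:4} belong to a weak, finely tuned transition, and we do not claim that a cooling universe passes through such a point. We have not proved that these walls attract the time evolution, although the fronts of the reduced damped wave equation are known to be stable \cite{GJ}.

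The two parts of the paper are also logically independent. The bounds assume $\chi\ge0$ and do not assert existence. The construction gives a wall that is positive up to the error in Eq.~(\ref{result}), but it does not fix the sign of the far leading tail. The existence of non-negative walls throughout the strongly supercooled regime remains open, as does the construction of detonations and hybrids with backreaction.

\end{document}
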